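\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\freeprod}{{\ast_{i\in I}}G_i}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Commutators as Powers: A Short Proof]{A Short Proof of the Theorem on
Commutators as Powers in Free Products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20E06; Secondary 20E08, 20F12}

\begin{abstract}
The classification by Comerford, Edmunds, and Rosenberger of the commutators
that are proper powers in a free product is derived by comparing three lengths
on a line in a tree.
\end{abstract}

\maketitle

By a result of M.~P.~Sch\"utzenberger \cite{Schutz59}, the identity is the only
commutator in a free group that is a proper power. Free products with torsion
contain other examples, and these were classified by L.~P.~Comerford, Jr.,
C.~C.~Edmunds, and G.~Rosenberger \cite{CER94}. This note gives a short,
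self-contained proof of their theorem. We write $[X,Y]=X^{-1}Y^{-1}XY$.

\begin{theorem}[Comerford--Edmunds--Rosenberger]\label{main}
Suppose that $V^m=[X,Y]$, where $m\ge 2$ and $V,X,Y$ lie in a free product
$G=\freeprod$ of nontrivial groups. Then at least one of the following holds
for suitable $A,B,C,W\in G$ and $i\in I$:
\begin{itemize}
\item[\textup{(1.1)}] $V$ lies in $W^{-1}G_iW$, and $V^m$ is a commutator of
two elements of this subgroup;
\item[\textup{(1.2)}] $m$ is even, $V=AB$, $A^2=B^2=1$, and
$V^m=[A,B(AB)^{(m-2)/2}]$;
\item[\textup{(1.3)}] $m$ is odd, $V=AC^{-1}AC$, $A^2=1$, and
$V^m=[A,C(AC^{-1}AC)^{(m-1)/2}]$;
\item[\textup{(1.4)}] $m=6$, $V=AB$, $A^2=B^3=1$, and
$V^6=[B^{-1}ABA,B(AB)^2]$;
\item[\textup{(1.5)}] $m=3$, $V=AB$, $A^3=B^3=1$, and $V^3=[BA^{-1},BAB]$;
\item[\textup{(1.6)}] $m=2$, $V=AB$, $A^2=1$, $C^{-1}BC=B^{-1}$, and
$V^2=[C^{-1}A,B]$;
\item[\textup{(1.7)}] $m=4$, $V^2=ABC$, $A^2=B^2=C^2=1$, and $V^4=[BA,BC]$.
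\end{itemize}
\end{theorem}

The proof in \cite{CER94} quotes the three forms of a commutator in a free
product found by M.~J.~Wicks \cite{Wicks62}. It then distinguishes five ways in
which a word and its inverse can lie in a power, and finishes with the
conjugacy theorem and an analysis of six word equations. We know of no other
proof of the whole theorem. The estimates of A.~J.~Duncan and J.~Howie
\cite{DH91}, L.~Chen \cite{Chen18}, S.~V.~Ivanov and A.~A.~Klyachko
\cite{IK18}, and V.~Yu.~Bereznyuk and Klyachko \cite{BK22} apply to products of
any number of commutators, but they restrict the exponent rather than describe
$V$, and they exclude no exponent when letters of order two are present.

The argument below rests on one observation: the paired parts of a commutator
lie exactly half a period apart. Half a period of $V^m$ consists of three such
parts, and one of them has at least $m/6$ times the length of $V$. If $V$ is not
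a product of two involutions, this leaves only $m=2$, $m=4$, and the cases
$m=3$ and $m=6$ with three equal parts. In each case we obtain $A$, $B$, $C$ by
explicit formulas.

Both of our lemmas have antecedents. Lemma~\ref{hexagon} is a version of Wicks'
theorem in which a single configuration covers all three forms, and we prove it
in full. It follows M.~Culler's view of a commutator as the boundary of a
punctured torus \cite{Culler81}, and the two moves in its proof are a fold in
the sense of J.~R.~Stallings \cite{Stallings83} and a Whitehead move. The idea
of Lemma~\ref{overlap}, that a word which overlaps its inverse produces an
involution, is already present in \cite[Lemma 5]{CER94}.

We first fix notation and recall the standard facts that we need. Let $T$ be the
graph whose vertices are the elements $g\in G$ and the cosets $gG_i$, with an
edge joining $g$ to $gG_i$ for each $g$ and $i$. By the normal form theorem,
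$T$ is a tree. The group $G$ acts on it by left multiplication, without
inversions, and each vertex stabilizer is trivial or conjugate to a free factor.
Every edge has an end with trivial stabilizer, so \emph{two elements of $G$ that
agree on two distinct vertices are equal}. An element that fixes no vertex
leaves exactly one line of $T$ invariant, its \emph{axis}, and acts on this line
as a nontrivial translation. Its positive powers fix no vertex and have the
same axis \cite[\S I.6.4]{Serre80}.

Given $g_0,g_1\in G$ and vertices $p_0,p_1$ of $T$, define $g_j$ and $p_j$ for
all $j\in\mathbb Z$ by
\begin{equation}\label{rec}
g_{j+1}=g_{j+2}\,g_j,\qquad p_{j+2}=g_j\,p_j.
\end{equation}
Since $g_{j+4}g_{j+1}=g_{j+4}g_{j+2}g_j=g_{j+3}g_j$, the element $K=g_{j+3}g_j$
does not depend on $j$. Also
$g_{j+3}=g_{j+2}g_{j+1}^{-1}=g_{j+1}g_j^{-1}g_{j+1}^{-1}$, so that
\begin{equation}\label{value}
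K=g_{j+4}\,g_{j+2}\,g_j=g_{j+1}\,g_j^{-1}g_{j+1}^{-1}\,g_j
\qquad\text{for all }j.
\end{equation}
We call the pair of sequences a \emph{hexagon for $K$}, with \emph{initial data}
$(g_0,g_1,p_0,p_1)$. Shifting all indices gives another hexagon for $K$. The
\emph{side} $s_j$ is the geodesic from $p_{j-1}$ to $p_j$, and $d_j\ge0$ is its
length. From \eqref{rec} and \eqref{value} we get
\begin{equation}\label{pair}
Kp_j=p_{j+6},\qquad g_jp_j=p_{j+2},\qquad
g_jp_{j-1}=g_{j+1}g_{j-1}p_{j-1}=p_{j+3}.
\end{equation}
Thus \emph{$g_j$ maps $s_j$ onto $s_{j+3}$, reversing its direction}. In
particular $d_{j+3}=d_j$.

\begin{lemma}\label{hexagon}
If a commutator $K\in G$ fixes no vertex, then there is a hexagon for $K$ such
that the path $\cdots s_{-1}s_0s_1\cdots$ traverses the axis of $K$ without
backtracking.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{hexagon}]
If $K=[X,Y]$, then $g_0=Y$, $g_1=X^{-1}$, and any two vertices give a hexagon for
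$K$. Among all hexagons for $K$, choose one with $d_0+d_1+d_2$ least. This sum
is positive, because $p_6=Kp_0\ne p_0$. If the path does not backtrack, it is a
$K$-invariant line, and hence the axis.

Suppose that it backtracks. After a shift of indices, the last edge of $s_0$,
running from a vertex $q$ to $p_0$, is retraced by the first edge of the next
side $s_r$ of positive length. Here $p_0=\dots=p_{r-1}$, and $1\le r\le3$
because $d_3=d_0>0$.

If $r=1$, pass to the initial data $(g_0,g_1,q,p_1)$. The $p_j$ with $j$ odd
stay in place, and those with $j$ even move across one edge. Both $d_0$ and
$d_1$ fall by one, while $d_2$ rises by at most one. This contradicts minimality.

If $r=2$, then $p_0=p_1$ and so $p_3=p_4$. Pass to the initial data
$(g_0,g_2,p_0,p_2)$. Since $g_2=g_1g_0^{-1}$, equation \eqref{value} shows that
we again have a hexagon for $K$. By \eqref{pair}, its vertices satisfy
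\[
p'_2=g_0p_0=p_2,\qquad p'_3=g_2p_2=p_4=p_3,\qquad
p'_{-1}=g_0^{-1}p'_3=p_{-1}.
\]
Hence $s'_0=s_0$, $s'_1=s_2$, and $s'_2$ is a point. The new hexagon is
therefore minimal too, and it backtracks with $r=1$, which we have excluded.

If $r=3$, then $g_0$, which maps $s_0$ onto the reverse of $s_3$, fixes both
$p_0$ and $q$. So $g_0=1$, and \eqref{value} gives $K=1$, a contradiction.
\end{proof}

When $V$ fixes no vertex, we identify its axis with $\mathbb R$, choosing the
direction and the unit of length so that $V$ acts as $t\mapsto t+1$. From now on
lengths are measured in this unit.

\begin{lemma}\label{overlap}
Let $s$ be a segment of length $d$ joining two vertices of the axis of $V$. If
$g\in G$ maps $s$ onto $s+c$, reversing its direction, then $(V^{-n}g)^2=1$ for
every integer $n$ with $|n-c|<d$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{overlap}]
On $s$, the element $V^{-n}g$ agrees with a reflection $\rho$ of $\mathbb R$
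such that $\rho(s)=s+c-n$. The segment $s\cap\rho(s)$ has positive length and is
$\rho$-invariant, so $(V^{-n}g)^2$ fixes its two end vertices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In each of (1.2)--(1.7), the commutator formula follows from the other
conditions. In (1.2) and (1.3) we have $AVA=V^{-1}$, and with
$k=\lfloor m/2\rfloor$ the six commutators expand to
\begin{align*}
&(1.2)\quad [A,AV^k]=V^{2k},
 &&(1.3)\quad AV^{-k}C^{-1}ACV^k=V^{2k+1},\\
&(1.4)\quad (AB^{-2})^2(AB)^4=(AB)^6,
 &&(1.5)\quad AB^{-2}A^{-2}BAB=(AB)^3,\\
&(1.6)\quad A(CB^{-1}C^{-1})AB=(AB)^2,
 &&(1.7)\quad ABCB^2ABC=(ABC)^2.
\end{align*}
So only the other conditions need to be established.

If $V$ fixes a vertex, it lies in some $W^{-1}G_iW$. Applying a retraction of
$G$ onto this subgroup to the equation $V^m=[X,Y]$ gives (1.1).

Otherwise, take the hexagon for $K=V^m$ given by Lemma~\ref{hexagon}. Its
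vertices lie in order on the axis of $V$, and $p_{j+6}=p_j+m$. Since
$d_{j+3}=d_j$, it follows that
\[
d_0+d_1+d_2=m/2,\qquad s_{j+3}=s_j+m/2.
\]
Lemma~\ref{overlap} now gives, for all integers $j$ and $n$,
\begin{equation}\label{inv}
(V^{-n}g_j)^2=1\qquad\text{whenever}\qquad |n-m/2|<d_j.
\end{equation}
Put $\delta=1$ for even $m$ and $\delta=\frac12$ for odd $m$. If every $d_j$ is
at most $\delta$, then $m\le6\delta$, and equality forces every $d_j$ to equal
$m/6$. The following three cases are therefore exhaustive.

\subsection*{Case 1}
Suppose that $d_j>\delta$ for some $j$. Then \eqref{inv} holds for both $n=k$
and $n=k+1$. Thus $h=V^{-k}g_j$ satisfies $h^2=(V^{-1}h)^2=1$, whence
$hVh=V^{-1}$. It follows that $A=g_j=V^kh$ satisfies $A^2=1$ and $AVA=V^{-1}$.

If $m$ is even, (1.2) holds with $B=AV$. If $m$ is odd, \eqref{value} gives
$V^m=Ag_{j-1}^{-1}Ag_{j-1}$. With $C=g_{j-1}V^{-k}$ we then have
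$V=V^{-k}V^mV^{-k}=AC^{-1}AC$, which is (1.3).

\subsection*{Case 2}
Suppose that $m=2$ or $m=4$, and that every $d_j\le1$. At least $m/2$ of
$d_0,d_1,d_2$ are positive. After a shift of indices, we may assume that
$d_0>0$, and also that $d_1>0$ if $m=4$. Put
\[
U=V^{m/2},\qquad A=Ug_0^{-1},\qquad C=U^{-1}g_1.
\]
By \eqref{inv}, $g_0U^{-1}=Ug_0^{-1}$, that is, $A^2=1$. Together with
\eqref{value}, this gives
\[
Ug_0U^{-1}=U^2g_0^{-1}=g_1g_0^{-1}g_1^{-1},
\]
so $C^{-1}g_0C=g_0^{-1}$.

If $m=2$, then (1.6) holds with $B=g_0$. If $m=4$, then \eqref{inv} also gives
$C^2=1$. Hence $B=g_0C$ satisfies $B^2=1$, and $V^2=Ag_0=ABC$, which is (1.7).

\subsection*{Case 3}
Suppose that $m=3$ or $m=6$, and that every $d_j=m/6$. Put $U=V^{m/3}$, so that
$Up_j=p_{j+2}$. By \eqref{pair}, both $Ug_j$ and $g_{j+2}U$ send the distinct
vertices $p_{j-1},p_j$ to $p_{j+5},p_{j+4}$. Hence $g_{j+2}=Ug_jU^{-1}$ for all
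$j$, and \eqref{value} becomes
\[
U^3=g_{j+4}\,g_{j+2}\,g_j=U^3(U^{-1}g_j)^3.
\]
Thus $(U^{-1}g_j)^3=1$ for all $j$.

If $m=3$, put $A=V^{-1}g_1$ and $B=V^{-1}g_0$. Then $A^3=B^3=1$ and
$A=V^{-1}g_2g_0=g_0V^{-1}g_0=VB^2$. So $V=AB$, which is (1.5).

If $m=6$, put $A=V^3g_0^{-1}$ and $B=g_0V^{-2}$, so that $V=AB$. Then $A^2=1$ by
\eqref{inv} with $n=3$, and $B^3=1$ because $B$ is conjugate to $U^{-1}g_0$.
This is (1.4).
\end{proof}

\end{document}
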